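# On the Mumford–Tate conjecture in characteristic $p$ for abelian varieties with linear and symplectic monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider abelian varieties over finitely generated fields of characteristic $p$ whose $l$-adic monodromy is built from standard representations of special linear and symplectic groups. We give a necessary and sufficient condition, in terms of generic Newton slopes, for some power of such a variety to satisfy the weak Mumford–Tate conjecture of Broe and Jiang. When the endomorphism ring is $\mathbb Z$, we decide the full conjecture for the variety itself. We also show that the conjecture can fail for minuscule monodromy and that it is not preserved by products.

## 1. Introduction

Let $A$ be an abelian variety over a finitely generated field $L$ of characteristic $p>0$, and let $l\ne p$ be a prime. Put $H(A)=H^1(A_{\bar L},\bar{\mathbb Q}_l)$, and let $G_l(A)$ be the identity component of the Zariski closure of the Galois image. Let $\overline W$ be the integral closure of $W(\bar L)$ in an algebraic closure of its fraction field, and identify that algebraic closure with $\mathbb C$. A *lift* of $A$ is an abelian scheme $\tilde A$ over $\overline W$ whose special fibre is isogenous to $A_{\bar L}$. Deligne's theorem on absolute Hodge classes gives
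$$G_l(A)\subset MT(\tilde A)\otimes\mathbb Q_l. \tag{1.1}$$
Following Broe and Jiang [BJ], we say that $A$ *satisfies the Mumford–Tate conjecture* if (1.1) is an equality for some lift. It *satisfies the weak Mumford–Tate conjecture* if, for some lift, the two derived groups are equal.

The conjecture for ordinary varieties is due to Jiang [J]. In [BJ] the weak form is proved for all abelian fourfolds not of cohomological Mumford type, by lifting endomorphisms. It is observed there that the weak form fails whenever the monodromy is not minuscule, as in Bültel's examples [Bu], and that no general construction of lifts with small Mumford–Tate group is known. This leaves the problem of deciding which varieties with minuscule monodromy satisfy the conjecture. We solve it, up to passing to a power, for the class defined below, in all dimensions and for all $p$.

In section 2 we attach numerical data to $A$. Section 3 contains an algebraization lemma and a height estimate. They are used in section 4 to show that the tensor factors of $H(A)$ occur in abelian varieties. In section 5 we construct lifts with prescribed Hodge types. The criterion is proved in section 6 and applied in section 7.

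**Definition of class $\mathcal C$.** *The variety $A$ is of class $\mathcal C$ if:*

(i) *over $\bar{\mathbb Q}_l$, the simply connected cover of $G_l(A)^{der}$ is a product of groups $G_i$, each special linear or symplectic;*

(ii) *each irreducible constituent of $H(A)$ is a tensor product of trivial, standard or dual standard representations of the $G_i$.*

These representations are minuscule. The class contains every variety with minuscule monodromy of type $A_1$. We do not treat the remaining minuscule representations, namely the orthogonal ones, the spin representations and the higher exterior powers.

The standard representations of the $G_i$ and their duals give a finite family of local systems $V_\sigma$, $\sigma\in\Sigma$, of ranks $n_\sigma$. Each constituent of $H(A)$ has the form $V_S\otimes\chi$, where $S\subset\Sigma$, $V_S=\bigotimes_{\sigma\in S}V_\sigma$, and $\chi$ is a Weil number of slope $\operatorname{sl}(\chi)$. The system $V_\sigma$ has generic slopes $\nu_{\sigma,1}\ge\dots\ge\nu_{\sigma,n_\sigma}$, with sum $0$.

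The group $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ acts on $\Sigma$. Let $c$ be complex conjugation and $\mathcal D$ the decomposition group at $p$. For a function $f$ on $\Sigma$, let $\langle f\rangle_\sigma$ be its mean over the orbit $\mathcal D\sigma$. A *signature* is a family of integers $0\le r_\sigma<n_\sigma$ with $r_\sigma+r_{c\sigma}\equiv0\pmod{n_\sigma}$.

### Main results

**Theorem A** [Theorem 6.1]. *Let $A$ be of class $\mathcal C$. Some power of $A$ satisfies the weak Mumford–Tate conjecture if and only if there is a signature $r$ with the following properties.*

(S1) *For every constituent $V_S\otimes\chi$, at most one $\sigma\in S$ has $r_\sigma\ne0$.*

(S2) *For all $\sigma$ and $1\le j<n_\sigma$,*
$$\nu_{\sigma,1}+\dots+\nu_{\sigma,j}\le\langle\min(j,r)-jr/n\rangle_\sigma.$$

(S3) *For every constituent $V_S\otimes\chi$, we have $\sum_{\sigma\in S}\langle r/n\rangle_\sigma\le\operatorname{sl}(\chi)$.*

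We do not determine the least such power in general. When there are no extra endomorphisms, no power is needed.

**Theorem B** [Theorem 7.1]. *Let $A$ be of class $\mathcal C$, with $\operatorname{End}(A_{\bar L})=\mathbb Z$. Then $A$ satisfies the Mumford–Tate conjecture if and only if the elements $\sigma$ with $\nu_{\sigma,1}>0$ form a single $\mathcal D$-orbit.*

**Theorem C** [Theorems 7.2, 7.3]. *For every $p$ there exist, over finitely generated fields of characteristic $p$:*

(i) *an abelian variety with geometric endomorphism ring $\mathbb Z$ and minuscule classical monodromy, no power of which satisfies the weak Mumford–Tate conjecture;*

(ii) *two abelian varieties which satisfy the weak Mumford–Tate conjecture, while no power of their product does.*

Part (ii) contrasts with characteristic zero, where the conjecture is preserved by products [Co].

Several ideas in the proofs come from earlier work. Condition (S1) and the construction in Lemma 5.3 go back to Satake, Mumford and Deligne [De1]. Tensoring unitary lifts with disjoint sets of noncompact places is an idea of Bültel [Bu]. Generic filtrations were used by Fontaine and Rapoport [FR]. Krishnamoorthy and Pál [KP] extend abelian schemes from subvarieties by Serre–Tate theory. We do this along Frobenius graphs in a square, using Drinfeld's partial Frobenius, and we algebraize with an auxiliary function in the style of Stepanov and Bombieri [Bo].

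## 2. Local systems attached to a variety of class $\mathcal C$

Let $\bar{\mathbb Q}$ be the algebraic closure of $\mathbb Q$ in $\mathbb C$. The ring $\overline W$ defines a $p$-adic valuation $v$ on it, with decomposition group $\mathcal D$. Fix an embedding $\bar{\mathbb Q}\subset\bar{\mathbb Q}_l$.

We freely replace $L$ by finite extensions. We write $X$ for a smooth geometrically connected model of $L$ over $\mathbb F_q$, and Frobenius means geometric Frobenius. A local system of rank one becomes, on a finite cover, a pullback from $\mathbb F_q$ [De2, 1.3.4]. We then call it *constant*, identify it with its eigenvalue $\chi$, and put $\operatorname{sl}(\chi)=v(\chi)/v(q)$. A Weil number is determined, up to a root of unity, by the slopes of its conjugates.

We use the following known results.

**Theorem 2.1** (Zarhin, Mori, de Jong; [Z], [dJ3]). *For abelian varieties $A,B$ over $L$, the representation $H(A)$ is semisimple. For every prime $l'$, including $p$,*
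$$\operatorname{Hom}(A,B)\otimes\mathbb Z_{l'}=\operatorname{Hom}(A[l'^\infty],B[l'^\infty]).$$
*For almost all $l'$, the module $A[l']$ is semisimple with commutant $\operatorname{End}(A)/l'$.*

**Theorem 2.2** ([La], [De4], [Dr], [A], [Ke], [DA]). *Let $V$ be an irreducible $\bar{\mathbb Q}_l$-local system on $X$ with determinant of finite order.*

(i) *It is pure of weight $0$. Its Frobenius polynomials have coefficients in a number field, and their roots are units away from $p$.*

(ii) *For each prime $l'$ and each embedding $\bar{\mathbb Q}\to\bar{\mathbb Q}_{l'}$ there is a unique semisimple companion with the corresponding Frobenius polynomials, and it is irreducible. For $l'=p$ the companion is an overconvergent $F$-isocrystal.*

(iii) *For a direct sum of such systems, possibly twisted by Weil numbers, the connected monodromy group and its representation are the same for all companions.*

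The preprint part of [Ke] is needed only for crystalline companions when $\dim X>1$.

For $\gamma\in\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, let $\gamma V$ be the $l$-adic companion with conjugated Frobenius polynomials. The slopes of $V$ at a closed point $x$ are the numbers $v(\alpha)/v(\#k(x))$, where $\alpha$ runs over the Frobenius eigenvalues. By Grothendieck's specialization theorem they are constant on a dense open set. These are the *generic slopes*. At every closed point, the slopes lie between the least and the greatest generic slope.

Let $A$ be of class $\mathcal C$. On a finite cover of $X$, the homomorphisms $\pi_1(X)\to G_i^{ad}(\bar{\mathbb Q}_l)$ lift to $G_i$. The standard representations and their duals give the systems $V_\sigma$, where $\Sigma$ is the set of their isomorphism classes. Their joint geometric monodromy group is $\prod G_i$. On a further cover, every constituent of $H(A)$ is $V_S\otimes\chi$ with $\chi$ constant.

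**Lemma 2.3.** *On a finite cover of $X$ there is an action of $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ on $\Sigma$ with $\gamma V_\sigma\cong V_{\gamma\sigma}$ and $V_{c\sigma}\cong V_\sigma^\vee$. If $V_S\otimes\chi$ is a constituent of $H(A)$, then so is $V_{\gamma S}\otimes\gamma\chi$.*

*Proof.* The Frobenius polynomials of $H(A)$ are rational, so $H(A)$ is also the sum of the systems $\gamma V_S\otimes\gamma\chi$. By Theorem 2.2(iii), the $\gamma V_\sigma$ are therefore again the standard and dual standard systems of the simply connected cover of $G_l(A)^{der}$. Each of them agrees with some $V_{\sigma'}$ on a finite cover, and there are only finitely many of them. Purity gives $cV_\sigma\cong V_\sigma^\vee$. ∎

**Lemma 2.4.** (i) *For every constituent $V_S\otimes\chi$,*
$$0\le\operatorname{sl}(\chi)+\sum_{\sigma\in S}\nu_{\sigma,n_\sigma},\qquad \operatorname{sl}(\chi)+\sum_{\sigma\in S}\nu_{\sigma,1}\le1.$$
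(ii) *Every Galois orbit in $\Sigma$ contains an element $\sigma$ with $\nu_{\sigma,1}>0$.*

*Proof.* Part (i) holds because the slopes of $A$ lie in $[0,1]$. If (ii) failed for $\sigma$, all Frobenius eigenvalues of $V_\sigma$ would be roots of unity of bounded degree. Only finitely many Frobenius polynomials would occur, contradicting Zariski density in $G_i$. ∎

From now on $E\subset\bar{\mathbb Q}$ is a CM field, Galois over $\mathbb Q$ with group $\Gamma$, which contains the traces of all $V_\sigma$. We identify the places $w\mid p$ of $E$ with the cosets $\mathcal D\tau\subset\Gamma$. We put $\bar w=cw$ and write $\langle f\rangle_w$ for the mean over $w$. By enlarging $E$ we can split given Brauer classes, arrange that $w\ne\bar w$, and make the completions at finitely many primes as large as we wish.

An *$E$-variety* is an abelian variety $B$ with a homomorphism $E\to\operatorname{End}^0(B)$. It has a polarization whose Rosati involution induces $c$ on $E$. We have $H(B)=\bigoplus_{\tau\in\Gamma}H_\tau(B)$, and $H_\tau(B)=\tau H_1(B)$. The other $l'$-adic realizations and the contravariant Dieudonné isocrystal $\mathbb D(B)$ give the companions of these systems.

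Let $\lambda_{w,1}\ge\dots\ge\lambda_{w,n}$ be the generic slopes of $H_\tau(B)$ for $\tau\in w$, and let $s_w(B)$ be their mean. The slopes of $B[w^\infty]$ are the $\lambda_{w,i}$, each repeated $|w|$ times. When $E$ is enlarged to $E'$, we replace $B$ by $B\otimes_EE'$ and pull back all functions on $\Gamma$.

**Definition 2.5.** A *realization* of $V_S$ is an $E$-variety $B$ with $H_1(B)\cong V_S\otimes\chi$ for a constant $\chi$. In that case $s_w(B)=\operatorname{sl}(\tau\chi)$ for $\tau\in w$.

**Remark 2.6.** For any abelian variety $A'$, each constituent of $H(A')$ equals $H_1(B)$ for some $E$-variety $B$. Indeed, choose $E$ so that $\operatorname{End}^0(A')\otimes_{\mathbb Q} E$ is a product of matrix algebras over $E$, and apply a primitive idempotent to $A'\otimes E$.

## 3. Two lemmas on algebraization and heights

Let $X$ be smooth, projective and geometrically connected, of dimension $d\ge1$ over $\mathbb F_q$. Enlarging $\mathbb F_q$, fix a finite generically étale map $X\to\mathbb P^d$. Let $y_1,\dots,y_d\in L$ be the affine coordinates, and let $X^0$ be the étale locus over $\mathbb A^d$. Degrees are taken with respect to the pullback of $\mathcal O(1)$. For $g\in L$, let $h(g)$ be the degree of the polar divisor of $g$.

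If $g\ne0$ is regular on an open set $X'\subset X^0$, then
$$\sum_{x\in X'(\mathbb F_{q^s})}\operatorname{mult}_x(g)\le h(g)\,q^{s(d-1)}. \tag{3.1}$$
To see this, push the zero divisor of $g$ forward to $\mathbb P^d$ and apply the Schwartz–Zippel lemma with multiplicities [DKSS].

Fix $m\ge0$, $\delta>0$, an infinite set $I$ of positive integers, and subsets $R_s\subset X(\mathbb F_{q^s})$ with $|R_s|\ge\delta q^{sd}$ for $s\in I$. Call $\theta\in L[[t_1,\dots,t_d]]$ *controlled* if it lies in $\mathcal O(X')[[t]]$ for some dense affine open $X'\subset X^0$, and if for all large $s\in I$ there is $\theta_s\in L$ such that:

- $h(\theta_s)\le c_\theta q^s$, with $c_\theta$ independent of $s$;
- at every $x\in R_s\cap X'$, the function $\theta_s$ is regular, and its expansion is obtained from $\theta$ by substituting $t_i=y_i^{q^{m+s}}-y_i^{q^m}$.

The substitution converges because these functions vanish at $x$. The controlled series form a ring containing $L[t]$.

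**Lemma 3.2.** *The controlled series generate a finite separable extension of $L(t)$.*

*Proof.* Let $\theta$ be controlled, and suppose that $1,\theta,\dots,\theta^{e-1}$ are linearly independent over $L(t)$. For an integer $N$, let $M$ be the largest integer with $M^d<eN^d$. By linear algebra over $L$ there is a nonzero series
$$\Theta=\sum_{i<e}P_i(t)\theta^i$$
of order at least $M$, where each $P_i\in L[t]$ has degree less than $N$ in each variable. Let $\Theta_0$ be its lowest homogeneous part. Shrink $X'$ so that the coefficients of the $P_i$ are regular and some coefficient of $\Theta_0$ is a unit.

Let $g_s\in L$ be obtained by substituting $\theta_s$ for $\theta$ and $y_i^{q^{m+s}}-y_i^{q^m}$ for $t_i$. Then
$$h(g_s)\le O(1)+Nq^{m+s}\sum_i h(y_i)+ec_\theta q^s,$$
where the first term does not depend on $s$.

At $x\in R_s\cap X'$ use the local coordinates $\xi_i=y_i-y_i(x)$. The substitution becomes $t_i=\xi_i^{q^{m+s}}-\xi_i^{q^m}$. Hence the expansion of $g_s$ begins with the nonzero form $\Theta_0(x;-\xi^{q^m})$. So $g_s\ne0$, and it vanishes at $x$ to order at least $Mq^m$.

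Only $O(q^{s(d-1)})$ points lie outside $X'$. Applying (3.1) and letting $s\to\infty$ gives
$$\delta Mq^m\le Nq^m\sum_i h(y_i)+ec_\theta.$$
Letting $N\to\infty$ gives $\delta e^{1/d}\le\sum_i h(y_i)$.

Thus all controlled series are algebraic of bounded degree over $L(t)$. The fraction field of $L[[t]]$ is separable over $L(t)$, so the primitive element theorem finishes the proof. ∎

**Lemma 3.3.** *Let $\mathcal E$ be a convergent $F$-isocrystal on a smooth variety $Y$, let $Z$ be an effective divisor, and put $U=Y\setminus Z$. Let $\mathcal G$ be a $p$-divisible group on $U$ with $\mathbb D(\mathcal G)=\mathcal E|_U$, and let $\eta$ generate $\det\omega_{\mathcal G}$. There is a constant $c_0$ with the following property.*

*Let $O$ be a discrete valuation ring, and let $\operatorname{Spec}O\to Y$ send the generic point into $U$. Let $\mathcal G'$ be a $p$-divisible group over $O$ which extends the generic pullback of $\mathcal G$, in such a way that the identification of $\mathbb D(\mathcal G')$ with $\mathcal E$ extends over $O$. Then the order of $\eta$ relative to $\det\omega_{\mathcal G'}$ is at most $c_0$ times the order of $Z$.*

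*Proof.* Using a finite cover, we may assume that $Y$ is affine. Let $R$ be the perfection of its coordinate ring. We repeatedly use the equality
$$W(R')[1/p]\cap W(\operatorname{Frac}R')=W(R') \tag{3.4}$$
for perfect domains $R'$. It shows that inclusions between locally free lattices can be checked at the generic point.

The value of $\mathcal E$ on $W(R)$ is a direct summand of a free $W(R)[1/p]$-module, say with projector $\epsilon$. At the generic point, complete the Dieudonné lattice of $\mathcal G$ to an $\epsilon$-stable lattice $\Lambda$ in that free module. Choose a free $W(R)$-lattice $\Lambda_0$ such that, generically, $p^a\Lambda_0\subset\Lambda\subset\Lambda_0$. Put $\Lambda_i=\Lambda+p^i\Lambda_0$.

Suppose that $\Lambda_i$ extends to a locally free lattice on the perfection of a projective modification of $Y$. The quotient $\Lambda_i/\Lambda_{i+1}$ is a rational section of a Grassmann bundle of $\Lambda_i/p$. On the closure of that section it extends to a locally free quotient, whose kernel is a locally free extension of $\Lambda_{i+1}$.

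After $a$ steps we obtain a perfected projective modification $Y'$ and a locally free lattice $\mathcal N=\epsilon\Lambda$ in $\mathcal E$. By (3.4), it is stable under $F$ and $V$, and over $U$ it is the Dieudonné lattice of $\mathcal G$. The ranks of $F$ and $V$ modulo $p$ are lower semicontinuous and have constant sum, so they are constant. Thus $\mathcal N$ has a Hodge bundle, which extends $\omega_{\mathcal G}$ to $Y'$. The section $\eta$ generates its determinant outside $Z$. Therefore $\operatorname{div}\eta\le c_0Z$ on $Y'$ for some $c_0$.

After a finite extension and perfection, $\operatorname{Spec}O\to Y$ lifts to $Y'$. By (3.4), the pullback of $\mathcal N$ is the Dieudonné lattice of $\mathcal G'$. The bound follows. ∎

## 4. Tensor factors of the Tate module

**Lemma 4.1.** *Let $B$ be an $E$-variety such that $H_1(B)=V_S\otimes\chi$ is a constituent of $H(A)$ with $|S|\ge2$. After a finite extension of $L$, the variety $B$ extends to an abelian scheme over a smooth projective model $X$.*

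*Proof.* Choose a polarization and a level structure. It is enough to show that the closure of the image of $X$ in the moduli space is proper. We can then apply de Jong's alterations [dJ2] to a compactification of the graph of the moduli map.

Suppose that the closure is not proper. Then there are a smooth affine curve $C\to X$ and a boundary point $z$ at which $B$ does not have potentially good reduction. Replace $C$ by a cover and $S$ by a conjugate. We may then assume that inertia at $z$ acts unipotently and nontrivially on $V_\sigma$ for some $\sigma\in S$. Its logarithm is an inertia invariant of $\mathcal F=\operatorname{End}(V_\sigma)$, on which Frobenius has slope $-1$.

Fix $\gamma\in\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, measure slopes with $v\circ\gamma$, and put $b=\nu_{\gamma\sigma,1}-\nu_{\gamma\sigma,n_\sigma}$. The slopes of $\mathcal F$ at closed points of $C$ are at least $-b$. So are the slopes on $H^0(C,\mathcal F)$ and $H^2_c(C,\mathcal F)$, since these groups come from a subsheaf and a quotient of $\mathcal F$. The Euler product and the trace formula give the same bound on $H^1_c(C,\mathcal F)$. The exact sequence
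$$H^0(C,\mathcal F)\to\bigoplus_z\mathcal F^{I_z}\to H^1_c(C,\mathcal F)$$
then gives it on $\mathcal F^{I_z}$. Hence $b\ge1$.

By Lemma 2.4(i), $\nu_{\gamma\sigma',1}=0$ for every other $\sigma'\in S$. This holds for all $\gamma$, contradicting Lemma 2.4(ii). ∎

**Theorem 4.2.** *Every $V_\sigma$ has a realization.*

*Proof.* Choose a constituent $V_S\otimes\chi=H_1(B)$ with $\sigma\in S$. If $|S|=1$, we are done. Otherwise let $X$ be as in Lemma 4.1. On a finite étale cover, the construction of section 2 gives
$$H_1(B)=V\otimes V',\qquad V=V_\sigma.$$

Enlarge $E$ so that the $l$-adic and crystalline companions of $V$ and $V'$ are defined over $E\otimes\mathbb Q_l$ and $E\otimes\mathbb Q_p$. After an isogeny of degree prime to $p$, we have
$$H^1(B,\mathbb Z_l)=T\otimes T',\qquad \mathbb D(B)=\mathcal V\otimes\mathcal V',$$
with tensor products over $\mathcal O_E\otimes\mathbb Z_l$ and $E\otimes\mathbb Q_p$. Passing to a cover, we trivialize $T/l^2$ and $T'/l^2$.

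*Step 1: partial Frobenius at a point.* For $x\in X(\mathbb F_{q^s})$, let $\alpha_i$ and $\beta_j$ be the Frobenius eigenvalues on $V$ and $V'$. Let $R_s$ be the set of $x$ for which
$$\prod_{i\ne i'}\prod_{j,j'}(\alpha_i\beta_j-\alpha_{i'}\beta_{j'})\ne0.$$
The geometric monodromy contains the special linear or symplectic group of $V$, acting trivially on $V'$. Hence this class function is nonzero at some element of degree one in $\pi_1(X)$, and so on an open coset. Chebotarev's theorem gives $\delta>0$ such that $|R_s|\ge\delta q^{sd}$ for all $s$ in an infinite set $I$.

For $x\in R_s$, the product $\alpha_i\beta_j$ determines $\alpha_i$. The interpolation polynomial $u$ of least degree with $u(\alpha_i\beta_j)=\alpha_i$ has coefficients in $E$. Let $\pi_x$ be the Frobenius endomorphism of $B_x$, and put $u_x=u(\pi_x)\in\operatorname{End}^0(B_x)$. Since $\pi_x$ is semisimple, $u_x$ acts as $\operatorname{Frob}_x\otimes1$ in every cohomology theory, including the crystalline one.

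We can arrange that all $u_x$ are automorphisms of the $l'$-adic Tate modules for all $l'\ne p$. This is already so for $l'=l$. For almost all $l'$, the modules $B[\lambda]$, $\lambda\mid l'$, are absolutely irreducible by Theorem 2.1. A stable lattice is then unique up to scaling, even after extension of scalars, so it is a tensor product of stable lattices. For each of the remaining primes, the Galois image and the $u_x$ lie in one compact group, the image of $\pi_1(X)\times\pi_1(X)$. We choose a lattice stable under all of them and change $B$ by the corresponding isogeny.

*Step 2: a $p$-divisible group on $Y=X\times X$.* Put
$$\mathcal E=p_2^*\mathcal V\otimes p_1^*\mathcal V',\qquad \mathcal T=p_2^*T\otimes p_1^*T'.$$
The generic slopes of $\mathcal E$ are those of $B$, so they lie in $[0,1]$. Such an $F$-isocrystal has a Dieudonné lattice on a dense open set $U$ [KP, I, §5]. By [dJ1], this lattice comes from a $p$-divisible group $\mathcal G$ on $U$. Shrink $U$ so that its complement is a divisor $Z$ and $\det\omega_{\mathcal G}$ is trivial.

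Choose a polarization of $B$ which induces $c$ on $E$. By purity and uniqueness of companions, $\mathcal V$ is isomorphic to its conjugate dual, and so is $\mathcal V'$ up to a Tate twist. By Schur's lemma we can scale these isomorphisms so that their tensor product is the polarization. They then define a pairing on $\mathcal E$. After multiplying the polarization by a power of $p$, this pairing comes from an isogeny $\mathcal G\to\mathcal G^\vee$.

Let $F:X\to X$ be the $q$-Frobenius, and let $Y_n\cong X$ be the graph of $F^n$. The Frobenius isomorphisms $F^{n*}\mathcal V\to\mathcal V$ and $F^{n*}T\to T$ give isomorphisms
$$\kappa_n:\ \mathcal E|_{Y_n}\to\mathbb D(B),\qquad \mathcal T|_{Y_n}\to H^1(B,\mathbb Z_l),$$
the first of which respects the pairings. By [dJ1], there is an abelian scheme $B_n$ on $Y_n\cap U$, related to $B$ by a $p$-power quasi-isogeny, whose $p$-divisible group is $\mathcal G|_{Y_n}$. It has a polarization of degree independent of $n$ and a level-$l^2$ structure. Let $j_n:Y_n\cap U\to\mathfrak A$ be the map to the corresponding fine moduli scheme.

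The variety $B_n$ has good reduction at all points of codimension one of $X$. Lemma 3.3 gives
$$\deg\det\omega_{B_n}\le c_0\deg(Z|_{Y_n})=O(q^n). \tag{4.3}$$

*Step 3: a formal family.* The union of the graphs $Y_n$ is Zariski dense, because a nonzero polynomial $P(y,y')$ satisfies $P(y,y^{q^n})\ne0$ for large $n$. Fix $m$ such that $Y_m$ meets $U$.

Over a small affine open $X'\subset X^0$, the completion of $Y$ along $Y_m$ has coordinate ring $\mathcal O(X')[[t]]$, where $t_i=p_2^*y_i-p_1^*y_i^{q^m}$. By the Serre–Tate theorem, $B_m$ extends to a polarized formal abelian scheme $\hat B$ on this completion, with $p$-divisible group $\mathcal G$. The identification of its $l$-adic cohomology with $\mathcal T$ extends uniquely.

Let $x\in R_s\cap X'$. The point $z=(x,F^mx)$ lies on both $Y_m$ and $Y_{m+s}$. At this point $\kappa_{m+s}=u_x^*\circ\kappa_m$, in both cohomology theories. By Step 1, $u_x$ therefore gives an isomorphism between the fibres of $B_m$ and $B_{m+s}$ at $z$ which is the identity on $\mathcal G_z$ and on $\mathcal T_z$. It respects the polarizations, since it does so on $\mathcal G_z$.

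The Serre–Tate theorem now shows that $\hat B$ and $B_{m+s}$ agree on the formal neighbourhood of $z$ in $Y_{m+s}$, together with their polarizations and their identifications with $\mathcal T$.

*Step 4: algebraization.* The Hodge line bundle is ample on $\mathfrak A$ [MB, IX]. Choose a section of one of its powers whose nonvanishing locus $\mathfrak A_0$ is affine and contains the generic point of the image of $j_m$. For $f\in\mathcal O(\mathfrak A_0)$, the bound (4.3) gives $h(j_{m+s}^*f)=O(q^s)$. By Step 3, the series $f(\hat B)$ is controlled. So are the functions on an affine neighbourhood $U_0\subset U$ of the generic point of $Y_m$.

Let $\mathfrak A_k\to U_0\times\mathfrak A_0$ be the finite étale scheme of isomorphisms between $\mathcal T/l^k$ and the first cohomology modulo $l^k$ of the universal abelian scheme. Its functions are integral over those of $U_0\times\mathfrak A_0$. Their values on $B_{m+s}$ therefore also have height $O(q^s)$, and their values on $\hat B$ are controlled.

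By Lemma 3.2, all these series, for all $k$, lie in one finite separable extension of $\mathbb F_q(Y)$. We obtain a nonempty étale $Y$-scheme carrying an abelian scheme whose first $l$-adic cohomology is $\mathcal T$.

Restrict it to a component of a nonempty fibre of $p_1$ over a closed point. This gives an abelian variety over a finite extension of $L$ which has a constant twist of $V$ as a constituent. Remark 2.6 completes the proof. ∎

## 5. Lifts to characteristic zero

Let $\tilde B$ be an abelian scheme over $\overline W$ with an action of $E$ up to isogeny. Its *Hodge numbers* are $r_\tau=\dim H^{1,0}_\tau(\tilde B)$. If the $H_\tau$ have dimension $n$, then $r_{c\tau}=n-r_\tau$.

**Lemma 5.1.** *The slopes of the reduction of $\tilde B$ satisfy*
$$\lambda_{w,1}+\dots+\lambda_{w,j}\le\langle\min(j,r)\rangle_w\quad(1\le j\le n),\quad\text{with equality for }j=n. \tag{5.2}$$

*Proof.* This is Mazur's inequality with coefficients. For $j=n$, both sides equal $\dim B[w^\infty]/|w|$. If $\lambda_{w,j}>\lambda_{w,j+1}$, apply weak admissibility to the subisocrystal formed by the $n-j$ smallest slopes. Its $\tau$-component meets the Hodge filtration in dimension at least $\max(0,r_\tau-j)$, which gives (5.2). The other values of $j$ follow because the right side is concave in $j$. ∎

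Let $\tilde A$ be any abelian scheme over $\overline W$. Put $M=MT(\tilde A)$, and let $\tilde M$ be the simply connected cover of $M^{der}$. Write the Hodge cocharacter as the product of a rational cocharacter $\mu$ of $\tilde M_{\mathbb C}$ and a central one. By (1.1), after a finite extension the Galois representation of the reduction is the product of a homomorphism $\tilde\rho$ to $\tilde M(\mathbb Q_l)$ and a central one.

Let $U$ be an $E$-linear representation of $\tilde M$, of dimension $n$. Call it *small* if, on every $U_\tau=U\otimes_{E,\tau}\mathbb C$, the cocharacter $\mu$ has either one weight or two weights differing by $1$. In the first case put $e_\tau=0$. In the second, let $ne_\tau$ be the multiplicity of the larger weight.

**Lemma 5.3.** *Let $U$ be small. Let $t_w$ be rational numbers with $t_w+t_{\bar w}=1$ and $t_w\ge\langle e\rangle_w$ for all $w$. After enlarging $E$, there is an abelian scheme $\tilde B$ over $\overline W$, with $E$-action and $H^1(\tilde B,\mathbb Q)=U$, such that:*

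(i) *its Hodge cocharacter is the product of $\mu$ and a rational cocharacter of $R_{E/\mathbb Q}\mathbb G_m$;*

(ii) *its Hodge numbers are congruent to $ne_\tau$ modulo $n$;*

(iii) *its reduction $B$ has $s_w(B)=t_w$, and $H_\tau(B)$ is a constant twist of $U_\tau\circ\tilde\rho$.*

*Proof.* Enlarge $E$ so that $w\ne\bar w$ and the numbers $|w|(t_w-\langle e\rangle_w)$ are integers. If $e_\tau\ne0$, then $e_\tau+e_{c\tau}=1$. So the proportion of $\tau\in w$ with $e_\tau=0$ is $1-\langle e\rangle_w-\langle e\rangle_{\bar w}$. We can therefore choose a set $\Phi$ of representatives of $\{\tau:e_\tau=0\}$ modulo $c$ with
$$|\Phi\cap w|=|w|(t_w-\langle e\rangle_w)\quad\text{for all }w.$$

Define $U_\tau^{1,0}$ to be the upper weight space if $e_\tau\ne0$, the whole of $U_\tau$ if $\tau\in\Phi$, and zero otherwise. Complex conjugation inverts $\mu$. Hence this defines a Hodge structure of type $\{(1,0),(0,1)\}$ which satisfies (i) and (ii).

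The circle group acts through the image of the product of $\tilde M$ with the norm-one torus of $E$. That torus is compact over $\mathbb R$, so the Weil operator induces a Cartan involution of this image. The Hodge structure is therefore polarizable [De1, §1.1], and it defines a complex abelian variety $\tilde B$.

By (i), the kernel of $MT(\tilde A\times\tilde B)\to M$ is central. Over a finite extension of $W(\bar L)[1/p]$, inertia acts unipotently, and it acts through this kernel. It thus acts trivially, and $\tilde B$ has good reduction. Finally, (iii) follows from (1.1) for $\tilde A\times\tilde B$ and from the case $j=n$ of (5.2). ∎

We need $p$-adic Hodge theory with imperfect residue field.

**Theorem 5.4** (Brinon [Br], Brinon–Trihan [BT]). *Let $K$ be a complete discretely valued field of characteristic zero whose residue field has characteristic $p$ and a finite $p$-basis. The functor $D_{cris}$ is a tensor equivalence between crystalline representations and weakly admissible filtered $(\varphi,\nabla)$-modules. The modules with filtration jumps in $\{0,1\}$ are exactly the filtered Dieudonné isocrystals of $p$-divisible groups over $\mathcal O_K$, and they correspond to the duals of the rational Tate modules.*

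The next proposition produces lifts whose Mumford–Tate group is smaller than their endomorphisms require.

**Proposition 5.5.** *Let $B$ be a realization of $V_\sigma$, let $n=n_\sigma$, and let $\Delta\subset\Gamma$ be a subgroup fixing $\sigma$. Let $r:\Gamma\to\{0,\dots,n\}$ satisfy (5.2), and assume that*
$$r_{c\tau}=n-r_\tau,\qquad r_{\tau\gamma}\equiv r_\tau\pmod n\quad(\gamma\in\Delta).$$
*Then the $E$-variety $B$ has a lift $\tilde B$ with Hodge numbers $r$ such that, for all $\tau\in\Gamma$ and $\gamma\in\Delta$, the representations $H_\tau(\tilde B)$ and $H_{\tau\gamma}(\tilde B)$ of $MT(\tilde B)^{der}$ are isomorphic.*

*Proof.* Write $H_1(B)=V_\sigma\otimes\chi$. Since $\chi^n\in E$, we may assume $\chi\in E$ after enlarging $\mathbb F_q$. Call $\tau$ *noncompact* if $0<r_\tau<n$. Let $\Psi$ be a set of representatives of the noncompact elements modulo $c$.

*Step 1: symmetries of the isocrystal.* For $\gamma\in\Delta$, let $B^\gamma$ be $B$ with its $E$-action twisted so that $H_\tau(B^\gamma)=H_{\tau\gamma}(B)$. Let $\tilde J_1,\tilde J_2$ be abelian varieties with complex multiplication by $E$, of types
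$$\Phi_1=\Psi\cup\{\tau:r_{\tau\gamma}=n\},\qquad \Phi_2=\Psi\cup\{\tau:r_\tau=n\}.$$
Then
$$r_{\tau\gamma}/n+1_{\Phi_2}(\tau)=r_\tau/n+1_{\Phi_1}(\tau). \tag{5.6}$$
Let $\pi_i\in E$ be the Frobenius of the reduction $J_i$. Averaging (5.6) over each $w$ shows that all conjugates of $\gamma(\chi)\pi_2$ and $\chi\pi_1$ have the same slopes. After enlarging $\mathbb F_q$, these two numbers are equal. By Theorem 2.2 there is an $E$-linear isomorphism
$$\iota_\gamma:\mathbb D(B^\gamma)\otimes_E\mathbb D(J_2)\to\mathbb D(B)\otimes_E\mathbb D(J_1). \tag{5.7}$$

Let $K_0\subset W(\bar L)[1/p]$ be the fraction field of a Cohen ring of $L$, and put $K_1=K_0E$. We may assume that $K_1/K_0$ is totally ramified. Let $D$ be the $(\varphi,\nabla)$-module of $B$ over $K_0$, and write $D\otimes K_1=\bigoplus_\tau D_\tau$.

The maps (5.7) identify the projective spaces of $D_{\tau\gamma}$ and $D_\tau$. A polarization inducing $c$ on $E$ identifies $D_{c\tau}$ with $D_\tau^\vee$. By Schur's lemma for the irreducible crystalline companions, these identifications are compatible with composition and with one another. If $c\in\Delta$, then $V_\sigma$ is self-dual, hence symplectic. In that case the two identifications give a symplectic form on $D_\tau$, defined up to a scalar.

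*Step 2: a filtration.* Choose one noncompact $\tau$ in each coset of $\langle\Delta,c\rangle$. We choose a subspace $\operatorname{Fil}_\tau\subset D_\tau\otimes K$ of dimension $r_\tau$, over a finite totally ramified extension $K$ of $K_1$. We require it to be Lagrangian if $c\in\Delta$, and to satisfy
$$\dim(\operatorname{Fil}_\tau\cap D'_K)=\max(0,r_\tau+\dim D'-n) \tag{5.8}$$
for every $K_1$-subspace $D'\subset D_\tau$.

Such a choice exists. For a fixed $D'$, equality holds on a nonempty open subset of the Grassmannian. The same is true of the Lagrangian Grassmannian, by Kleiman's transversality theorem, because the symplectic group is transitive on lines. In the affine coordinates of a big cell, (5.8) is thus implied by the nonvanishing of a nonzero polynomial of degree at most $n$ over $K_1$. Take the coordinates to be $\varpi^{(n+1)^i/N}$ for $i=0,1,\dots$, where $\varpi$ is a uniformizer of $K_1$ and $N$ is large. The monomials of degree at most $n$ in these coordinates are linearly independent over $K_1$, so no such polynomial vanishes.

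Transport these subspaces by the identifications of Step 1, and set $\operatorname{Fil}_{c\tau}=\operatorname{Fil}_\tau^\perp$. For the remaining $\tau$, take zero or the whole space, according as $r_\tau$ is $0$ or $n$.

This filtration of $D_K$, with jumps $0$ and $1$, is weakly admissible. Indeed, its total Hodge and Newton numbers agree by (5.2). The Harder–Narasimhan filtration is $E$-stable, so it suffices to test $E$-stable subobjects $D'$ of each $w$-component. If $D'$ has rank $j$ over $E_w$, then (5.8) and (5.2) give
$$t_H(D')=|w|\,\langle r-\min(n-j,r)\rangle_w\le|w|\sum_{i>n-j}\lambda_{w,i}\le t_N(D').$$

By Theorem 5.4 and [dJ1], we obtain a $p$-divisible group over $\mathcal O_K$ whose special fibre is isogenous to $B[p^\infty]$. The action of $E$ and the polarization respect the filtration, so they lift up to isogeny. The Serre–Tate theorem and Grothendieck's existence theorem give a lift $\tilde B$ over $\mathcal O_K$ with Hodge numbers $r$.

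*Step 3: the symmetries come from Hodge classes.* Fix $\gamma\in\Delta$. By (5.6), the polarizable Hodge structure
$$H^1(\tilde B)\otimes_EH^1(\tilde J_1)\otimes_EH^1(\tilde J_2)^{-1} \tag{5.9}$$
has type $\{(1,0),(0,1)\}$. It is therefore $H^1(\tilde B')$ for a complex $E$-variety $\tilde B'$.

Hodge classes on abelian varieties are absolute [De3]. So all conjugates of $\tilde B'$ under $\operatorname{Aut}(\mathbb C/\bar K)$ are isogenous, and they form a countable set. It follows that $\tilde B'$ is defined over a finite extension $K'$ of $K$. After enlarging $K'$, the identification with (5.9) is Galois equivariant in étale cohomology, again by [De3]. In particular, we may assume that $\tilde B'$ has good reduction $B'$.

By construction, (5.7) respects the Hodge filtrations. By Theorem 5.4 and (5.9), the rational $p$-adic Tate modules of $\tilde B'$ and $\tilde B^\gamma$ are then $E$-linearly isomorphic. Tate's theorem [T] gives an $E$-linear quasi-isogeny $\phi$ between their $p$-divisible groups over $\mathcal O_{K'}$.

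The residue field of $K'$ is finitely generated, and $\operatorname{End}^0_E(B^\gamma)=E$. By Theorem 2.1, there is an $E$-linear isogeny $f:B'\to B^\gamma$, and on $p$-divisible groups it is an $(E\otimes\mathbb Q_p)$-multiple of the reduction of $\phi$. Hence a nonzero integer multiple of $f$ lifts, by the Serre–Tate theorem.

Thus $H^1(\tilde B^\gamma)$ is isomorphic to (5.9) as a Hodge structure. The derived Mumford–Tate group acts trivially on the two CM factors, and the proposition follows. ∎

**Proposition 5.10.** *Let $S\subset\Sigma$. Let $t_w$ be rational numbers with $t_w+t_{\bar w}=1$ and*
$$t_w+\sum_{\sigma\in S}\nu_{\tau\sigma,n_\sigma}\ge0\qquad(\tau\in w).$$
*After enlarging $E$, the system $V_S$ has a realization $B$ with $s_w(B)=t_w$.*

*Proof.* By Theorem 4.2, choose realizations $B_\sigma$ for $\sigma\in S$. Enlarge $E$ so that $w\ne\bar w$ and all numbers $|w|\lambda_{w,i}(B_\sigma)$ are integers. On one member $w$ of each pair $\{w,\bar w\}$, choose $r^\sigma:w\to\{0,\dots,n_\sigma\}$ with
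$$\#\{\tau\in w:r^\sigma_\tau\ge i\}=|w|\lambda_{w,i}(B_\sigma)\qquad(1\le i\le n_\sigma).$$
Extend it by $r^\sigma_{c\tau}=n_\sigma-r^\sigma_\tau$. Then (5.2) holds with equality throughout.

The proportion of noncompact elements of $w$ for $r^\sigma$ is $\nu_{\tau\sigma,1}-\nu_{\tau\sigma,n_\sigma}$. Adding the hypotheses at $w$ and $\bar w$ shows that these proportions have sum at most $1$. We may therefore choose the noncompact sets pairwise disjoint.

Lift each $B_\sigma$ by Proposition 5.5, with $\Delta=1$. For the product of these lifts, the representation $U=\bigotimes_EH^1(\tilde B_\sigma,\mathbb Q)$ is small, and
$$\langle e\rangle_w=\sum_{\sigma\in S}\bigl(s_w(B_\sigma)-\lambda_{w,n_\sigma}(B_\sigma)\bigr)=-\sum_{\sigma\in S}\nu_{\tau\sigma,n_\sigma}\le t_w.$$
Now apply Lemma 5.3. ∎

## 6. The criterion for the weak Mumford–Tate conjecture

**Theorem 6.1.** *Let $A$ be of class $\mathcal C$. Some power of $A$ satisfies the weak Mumford–Tate conjecture if and only if there is a signature satisfying* (S1), (S2) *and* (S3).

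*Proof of necessity.* Let $\tilde A$ be a lift of a power of $A$ for which the derived groups in (1.1) agree. Then $\tilde M_{\bar{\mathbb Q}_l}=\prod G_i$. Let $U_\sigma$ be the representation of $\tilde M_{\bar{\mathbb Q}}$ corresponding to $V_\sigma$.

On each constituent $\bigotimes_{\sigma\in S}U_\sigma$ of $H^1(\tilde A)$, the cocharacter $\mu$ has one weight, or two weights differing by $1$. The same is then true on each $U_\sigma$, and the second case occurs for at most one $\sigma\in S$. Let $r_\sigma$ be the multiplicity of the larger weight in the second case, and $0$ in the first. This is a signature satisfying (S1).

The group $\tilde M_{\mathbb R}$ is an inner form of a compact group, so complex conjugation takes each representation to its dual. Hence $U_\sigma$ is defined over a CM field, which we may take to be $E$. Its conjugates are among the $U_{\sigma'}$, so it is small. Apply Lemma 5.3 with $t_w=(1+\langle e\rangle_w-\langle e\rangle_{\bar w})/2$. We obtain a lift $\tilde B$ of a realization $B$ of $V_\sigma$.

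Since $H_\tau(B)=\tau H_1(B)$, Lemma 5.3(iii) shows that the $\tau$-conjugate of $U_\sigma$ is $U_{\tau\sigma}$. The Hodge numbers of $\tilde B$ are therefore congruent to $r_{\tau\sigma}$ modulo $n_\sigma$. Subtract $js_w(B)$ from both sides of (5.2). The function $\min(j,r)-jr/n$ vanishes at both $r=0$ and $r=n$, so we obtain (S2).

For (S3), decompose $\tilde A\otimes E$ as in Remark 2.6. The derived groups agree, so each constituent $V_S\otimes\chi$ is $H_1$ of the reduction of one of the factors. The Hodge number of that factor at $\tau$, divided by its rank, is at least $\sum_{\sigma\in S}r_{\tau\sigma}/n_\sigma$. The case $j=n$ of (5.2) gives (S3).

*Proof of sufficiency.* Let $r$ be a signature satisfying the three conditions. We first lift each Galois orbit in $\Sigma$.

Fix $\sigma$ and put $n=n_\sigma$. Choose $r':\Gamma\to\{0,\dots,n\}$ with $r'_\tau\equiv r_{\tau\sigma}\pmod n$ and $r'_{c\tau}=n-r'_\tau$. Put $t_w=\langle r'/n\rangle_w$. By (S2),
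$$\sum_{i\le j}(t_w+\nu_{\tau\sigma,i})\le\langle\min(j,r')\rangle_w\qquad(\tau\in w), \tag{6.2}$$
with equality for $j=n$. Comparing the cases $j=n-1$ and $j=n$ gives $t_w+\nu_{\tau\sigma,n}\ge0$.

By Proposition 5.10, there is a realization $B_\sigma$ of $V_\sigma$ with mean slopes $t_w$. By (6.2), Proposition 5.5 applies with $\Delta$ the full stabilizer of $\sigma$. Let $\tilde B_\sigma$ be the resulting lift.

As a representation of $MT(\tilde B_\sigma)^{der}$, the space $H_\tau(\tilde B_\sigma)$ depends only on $\tau\sigma$, and $H_{c\tau}$ is its dual. So this group embeds in a product of special linear groups, one for each $G_i$ belonging to the orbit. If $V_\sigma$ is self-dual, the group preserves a nondegenerate bilinear form on each $H_\tau$. That form is alternating, by (1.1). Hence the dimension of $MT(\tilde B_\sigma)^{der}$ is at most the sum of the dimensions of these $G_i$.

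Let $\tilde B$ be the product of the $\tilde B_\sigma$ over representatives of the Galois orbits. By the dimension bound and (1.1), its group $\tilde M$ satisfies $\tilde M_{\bar{\mathbb Q}_l}=\prod G_i$. After enlarging $E$, all the representations $U_\sigma$ are defined over $E$, and the $\tau$-conjugate of $U_\sigma$ is $U_{\tau\sigma}$. The weights of $\mu$ on them are those prescribed by $r$.

Now let $A'$ be a geometrically simple factor of $A$, with constituent $V_S\otimes\chi$. We may assume $\chi\in E$. By (S1), applied to all conjugates of this constituent, the representation $U=\bigotimes_{\sigma\in S}U_\sigma$ is small. By (S3),
$$\langle e\rangle_w=\sum_{\sigma\in S}\langle r/n\rangle_{\tau\sigma}\le\operatorname{sl}(\tau\chi)\qquad(\tau\in w).$$
Apply Lemma 5.3 to $\tilde B$ and $U$, with $t_w=\operatorname{sl}(\tau\chi)$. The reduction of the resulting abelian scheme has $H_1\cong V_S\otimes\chi'$, where all conjugates of $\chi'$ and $\chi$ have the same slopes. After a finite extension, $\chi'=\chi$. All constituents of this reduction are then constituents of $H(A')$. By Theorem 2.1 it is isogenous to a power of $A'$.

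A product of suitable powers of these abelian schemes is a lift of a power of $A$. By Lemma 5.3(i), its derived Mumford–Tate group lies in the image of $\tilde M$, and so has dimension at most $\dim G_l(A)^{der}$. The inclusion (1.1) gives equality of the derived groups. ∎

## 7. Applications and counterexamples

**Theorem 7.1.** *Let $A$ be of class $\mathcal C$, with $\operatorname{End}(A_{\bar L})=\mathbb Z$. The following are equivalent:*

(i) *$A$ satisfies the Mumford–Tate conjecture;*

(ii) *some power of $A$ satisfies the weak Mumford–Tate conjecture;*

(iii) *the set $P=\{\sigma:\nu_{\sigma,1}>0\}$ is a single $\mathcal D$-orbit.*

*Proof.* The representation $H(A)$ is irreducible and symplectic. Hence all $V_\sigma$ are symplectic, $|\Sigma|$ is odd, and $H(A)=V_\Sigma\otimes\chi$, where all conjugates of $\chi$ have slope $1/2$.

Clearly (i) implies (ii). Assume (ii). By (S1), at most one $r_\sigma$ is nonzero. By (S2) with $j=1$, every $\mathcal D$-orbit in $P$ contains such an element. The set $P$ is nonempty by Lemma 2.4(ii), so (iii) holds.

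Assume (iii). Choose $\sigma_0\in P$, put $r_{\sigma_0}=n_{\sigma_0}/2$, and put $r_\sigma=0$ otherwise. Conditions (S1) and (S3) hold. Lemma 2.4(i) gives $\nu_{\sigma,1}\le1/(2|P|)$ for $\sigma\in P$. The slopes are symmetric about $0$, so
$$\nu_{\sigma,1}+\dots+\nu_{\sigma,j}\le\frac{\min(j,n_\sigma-j)}{2|P|}.$$
This is (S2). Let $\tilde M$ be the group constructed from this signature in the proof of Theorem 6.1.

The class of $U_\Sigma=\bigotimes U_\sigma$ is Galois invariant. Let $\beta\in\operatorname{Br}(\mathbb Q)$ be the obstruction to defining it over $\mathbb Q$. For every $l'\ne p$, Theorem 2.2(iii) and (1.1) identify $\tilde M_{\mathbb Q_{l'}}$ with the simply connected cover of $G_{l'}(A)^{der}$. Then $H^1(A,\mathbb Q_{l'})$ is a model of $U_\Sigma$, so $\beta$ vanishes at $l'$.

Over $\mathbb R$, the factor of $\tilde M$ at $\sigma_0$ is split and the other factors are compact. Thus $U_\Sigma$ is a tensor product of one real representation and an even number of quaternionic ones. So $\beta$ vanishes at infinity, and by reciprocity $\beta=0$.

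Let $U_0$ be a model of $U_\Sigma$ over $\mathbb Q$. The weights of $\mu$ on it are $\pm1/2$, so they define a Hodge structure of weight one on $U_0$. Apply Lemma 5.3 to $U_0\otimes E$, with $t_w=1/2$. It shows that $U_0=H^1(\tilde A_0,\mathbb Q)$ for an abelian scheme $\tilde A_0$ whose reduction has cohomology $V_\Sigma\otimes\chi$ after a finite extension. So $\tilde A_0$ is a lift of $A$.

Its Mumford–Tate group is generated by the image of $\tilde M$ and the homotheties. The group $G_l(A)$ contains the homotheties, since $H(A)$ is irreducible with determinant of infinite order. Hence (1.1) is an equality. ∎

**Theorem 7.2.** *For every $p$ there is an abelian variety $A$ of class $\mathcal C$ and dimension $108$, with $\operatorname{End}(A_{\bar L})=\mathbb Z$, no power of which satisfies the weak Mumford–Tate conjecture.*

*Proof.* Take a component of the Newton stratum with slopes $1/3,2/3$ in the moduli space of principally polarized abelian threefolds with level structure. Its universal family $A_0$ has geometric monodromy group $Sp_6$ [Ch]. Let $L$ be the function field of the cube of this component. Let $V_1,V_2,V_3$ be the three pullbacks of $H(A_0)$, twisted to weight zero. Each is fixed by $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, and each has slopes $\pm1/6$.

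Proposition 5.10 applies with $t_w=1/2$. It gives a geometrically simple abelian variety $A$ all of whose constituents are isomorphic to $V_1\otimes V_2\otimes V_3\otimes\sqrt q$.

The algebra $\operatorname{End}^0(A)$ is a central division algebra over $\mathbb Q$. It splits at every $l'\ne p$, because the constituent has the model $H^1(A_0,\mathbb Q_{l'})^{\boxtimes3}(1)$. It splits at infinity, because the constituent is symplectic, whereas in Albert type III the constituents are orthogonal. It is therefore $\mathbb Q$, and $\dim A=6^3/2=108$.

The set $P$ of Theorem 7.1 consists of three $\mathcal D$-orbits, which proves the claim. ∎

**Theorem 7.3.** *For every $p$ there are abelian varieties $A_1,A_2$ over one finitely generated field of characteristic $p$ which satisfy the weak Mumford–Tate conjecture, while no power of $A_1\times A_2$ does.*

*Proof.* Let $K$ be an imaginary quadratic field in which $p=w\bar w$ splits. Let $F$ be a totally real cubic field with two places above $p$, of local degrees $1$ and $2$. Take a Weil number in $KF$ with slopes $0,1/2$ at the corresponding places above $w$, and $1,1/2$ at those above $\bar w$. It has a unique place of slope zero, and that place has local degree one. So each of its powers generates $KF$. Honda–Tate theory gives a simple abelian threefold over $k=\bar{\mathbb F}_p$ with an action of $K$.

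After an isogeny, its $p$-divisible group is $\mathcal H\times\mathcal H^\vee$, compatibly with a polarization. Here $\mathcal H=\mathcal H_0\times\mathbb Q_p/\mathbb Z_p$, with $\mathcal H_0$ connected of dimension one and height two. Deform $\mathcal H$ over $k[[t]]$ to the extension given by a nonzero point of the formal group $\mathcal H_0$, and deform $\mathcal H^\vee$ dually. By the Serre–Tate theorem we get a polarized abelian scheme. Let $B$ be a model of its generic fibre over a finitely generated field.

The variety $B$ is geometrically simple. It is not isogenous to a constant variety over any finite extension, since the extension class remains of infinite order. The constituents of $H(B)$ all have the same dimension, which is therefore not $1$. So the two $K$-eigenspaces of $H(B)$ are irreducible of rank three. Their derived monodromy group is $SL_3$, because for $SO_3$ the slopes $1/2,1/2,0$ would have to form an arithmetic progression.

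Thus $B$ is of class $\mathcal C$, with $\Sigma=\{\sigma,c\sigma\}$. Both elements are fixed by $\mathcal D$, and
$$\nu_\sigma=(1/6,\,1/6,\,-1/3),\qquad \nu_{c\sigma}=(1/3,\,-1/6,\,-1/6).$$
The constituent $V_\sigma\otimes\chi$ of $B$ has $\operatorname{sl}(\chi)=1/3$. Apply Proposition 5.10 with $t=2/3$ above $w$ and $t=1/3$ above $\bar w$. We obtain an abelian variety $B'$ whose constituents are $V_\sigma\otimes\chi'$ and its complex conjugate, where $\operatorname{sl}(\chi')=2/3$.

Condition (S2) excludes $r_\sigma=0$ and holds for both $r_\sigma=1$ and $r_\sigma=2$. Condition (S1) is automatic. For $r_\sigma\ne0$, condition (S3) for a constituent $V_\sigma\otimes\psi$ and its conjugate says exactly that $r_\sigma=3\operatorname{sl}(\psi)$. So $B$ admits only the signature with $r_\sigma=1$, the variety $B'$ admits only the one with $r_\sigma=2$, and $B\times B'$ admits none.

By Theorem 6.1, suitable powers $A_1$ of $B$ and $A_2$ of $B'$ have the required properties. ∎
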